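\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dm}{\mathbin{\dot{-}}}

\title{Short Proofs for NIP and Distal Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson characterized distal metric theories by their invariant types, by strong honest definitions, and by distal cell decompositions, extending results of Simon and of Chernikov and Simon. The difficult step is to make strong honest definitions uniform, which is done with a $(p,q)$-theorem.

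We give a short proof in which the definitions are uniform from the outset. Distality implies that in every long enough list of parameters, one entry is decided by the others. The minimax theorem and the Sauer--Shelah lemma then give a bounded list of parameters that controls a whole finite set. The same method gives uniform honest definitions in NIP metric theories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simon introduced distality as a condition on indiscernible sequences that singles out the purely unstable NIP theories \cite{distal_simon}. Its combinatorial applications depend on a theorem of Chernikov and Simon, which equates it with the existence of uniform strong honest definitions \cite{cs2}, later recast as distal cell decompositions \cite{cgs}. A weaker notion, the honest definition, is available in every NIP theory \cite{cs1,cs2}.

Anderson extended these results to continuous logic \cite{anderson}. Like the classical proof, his has three stages. One first extracts a non-uniform definition from the space of types finitely satisfiable in the parameter set. Compactness in the language of pairs then gives finitely many candidates, which work on subsets of a prescribed size. Finally, the $(p,q)$-theorem of Alon, Kleitman and Matou\v{s}ek \cite{alon_kleitman,matousek} passes to all finite subsets. For metric structures, this last stage requires fuzzy versions of the fractional Helly, $\varepsilon$-net and $(p,q)$-theorems, and relies on a disambiguation theorem for partial concept classes.

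Here we replace the three stages with a direct argument about finite sets. Beyond basic continuous logic, including Ramsey's theorem and compactness, we quote only the Sauer--Shelah lemma and the finite minimax theorem. The argument also applies to classical theories, viewed as discrete metric ones.

Section \ref{sec_combo} contains all the combinatorics we need: a qualitative net lemma, proved by computing one expectation. In Section \ref{sec_prelim} we deduce that in an NIP theory, two sets that random parameters tell apart can be separated by a predicate with boundedly many parameters. Each of the two theorems below is an application of this lemma.

Section \ref{sec_HD} treats honest definitions. The random parameters come from a hybrid argument applied to a pattern that NIP forbids.

\begin{thm}[Theorem \ref{thm_HD}]
Let $T$ be an NIP metric theory, $\phi(x;y)$ a definable predicate, and $\delta>0$. There is a definable predicate $\psi(x;z)$ with the following property. If $M\vDash T$, $A\subseteq M^x$ is closed with $\diam A>\delta$, $(M',A')\succeq(M,A)$ is sufficiently saturated, and $b\in M^y$, then for some $d\in A'^z$,
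\begin{itemize}
\item $\psi(x;d)=\phi(x;b)$ on $A$, and
\item $\psi(x;d)\geq\phi(x;b)$ on $A'$.
\end{itemize}
\end{thm}

Section \ref{sec_distal}, which does not use Section \ref{sec_HD}, proves the main theorem. There the random parameters come from Lemma \ref{lem_omit}, a finite form of the definition of distality.

\begin{thm}[Theorem \ref{thm_distal}]
For an NIP metric theory $T$, these conditions are equivalent:
\begin{enumerate}
\item $T$ is distal.
\item All global invariant types are distal.
\item All formulas admit strong honest definitions (Definition \ref{defn_SHD}).
\item All formulas admit $\varepsilon$-distal cell decompositions for all $\varepsilon>0$ (Definition \ref{defn_DCD}).
\end{enumerate}
\end{thm}

One point in the definitions of \cite{anderson} has to be corrected. They ask for a single predicate that serves every parameter set with at least two points. The proof there, however, uses a coding predicate that depends on the distance between two points of the set \cite[Section 3.2]{anderson}. Example \ref{ex_scale} shows that this dependence is unavoidable: without it, both theorems fail for the interval $[0,1]$. We therefore ask, for each $\delta>0$, for one predicate serving all sets of diameter greater than $\delta$. In a discrete structure this is the usual requirement.

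Several of our ideas have earlier sources. The conclusion of Lemma \ref{lem_omit} is an analogue of finite \emph{inference dimension}, introduced in active learning by Kane, Lovett, Moran and Zhang \cite{klmz}, and we use it through their symmetry argument. Duality followed by a net is part of the proof of the $(p,q)$-theorem itself \cite{alon_kleitman}. Duality and sampling have also been used for domination in tournaments \cite{abkkw}, sample compression \cite{my}, and definability of types over finite sets \cite{ek}. The hybrid argument comes from cryptography \cite{gm}. For classical honest definitions, Livni and Simon gave a finitary version of the Chernikov--Simon result \cite{ls}, and Bays, Kaplan and Simon proved uniformity assuming only that the given formula is NIP \cite{bks}. We do not recover that local result. Our contribution is the direct passage from NIP and from distality to Propositions \ref{prop_HD} and \ref{prop_SHD}.

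\section{Real-Valued Combinatorics}\label{sec_combo}

Write $[n]=\{1,\dots,n\}$. In this paper, \emph{measure} means finitely supported probability measure.

\begin{defn}
Let $Q\subseteq[0,1]^X$ and $r<s$. The class $Q$ \emph{$(r,s)$-cuts out} a set $S\subseteq[n]$ from a tuple $(x_1,\dots,x_n)\in X^n$ if some $q\in Q$ has $q(x_i)\geq s$ for $i\in S$ and $q(x_i)\leq r$ for $i\notin S$. It \emph{$(r,s)$-shatters} the tuple if it cuts out every $S\subseteq[n]$.
\end{defn}

The sets cut out from a tuple form an ordinary set system, so the classical counting lemma applies to them.

\begin{fact}[Sauer--Shelah \cite{sauer,shelah}]\label{fact_ss}
Let $k\geq1$ and let $\mathcal F$ be a family of subsets of $[n]$. If no $k$-element set $I\subseteq[n]$ satisfies $\{S\cap I:S\in\mathcal F\}=\mathcal P(I)$, then $|\mathcal F|\leq\sum_{i<k}\binom ni\leq(n+1)^{k-1}$.
\end{fact}

The next lemma is a qualitative form of the $\varepsilon$-net theorem \cite{hw}, whose fuzzy version is in \cite[Section 2.3]{anderson}. We prove it by double sampling, with a count borrowed from Matou\v{s}ek \cite{matousek}. Because the second sample is so small, values between $r$ and $s$ never enter the argument.

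\begin{lem}\label{lem_net}
For all $k\geq1$ and $\alpha>0$ there is $m\geq1$ with the following property. Suppose that $Q\subseteq[0,1]^X$ does not $(r,s)$-shatter any $k$-tuple, and that $\nu$ is a measure on $X$ with $\nu\{q\geq s\}\geq\alpha$ for all $q\in Q$. Then there are $x_1,\dots,x_m$ in the support of $\nu$ such that $\max_j q(x_j)>r$ for all $q\in Q$.
\end{lem}

\begin{proof}
Choose $m$ with $\alpha^k\binom{m+k}{k}>(m+k+1)^{k-1}$, and suppose that the conclusion fails. Draw $x_1,\dots,x_{m+k}$ independently from $\nu$, and fix a $k$-element set $S\subseteq[m+k]$. Given the $m$ points indexed outside $S$, pick $q\in Q$ that is at most $r$ on all of them. With probability at least $\alpha^k$, this $q$ is at least $s$ on the other $k$ points, and then $S$ is cut out. So the expected number of sets cut out is at least $\alpha^k\binom{m+k}{k}$, contradicting Fact \ref{fact_ss}.
\end{proof}

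We will obtain the measure $\nu$ by duality.

\begin{fact}[Minimax \cite{vn}]\label{fact_minimax}
Let $E$ be a nonempty finite set, $H\subseteq\mathbb R^E$, and $\gamma\in\mathbb R$. Suppose that for each measure $\mu$ on $E$, some $h\in H$ has $\int h\,d\mu>\gamma$. Then some finite convex combination of members of $H$ exceeds $\gamma$ at every point of $E$.
\end{fact}

For finite $H$ this is von Neumann's theorem. The general case reduces to it, since the open sets $\{\mu:\int h\,d\mu>\gamma\}$ cover a compact simplex.

\section{Model-Theoretic Preliminaries}\label{sec_prelim}

Our reference for continuous logic is \cite{mtfms}. Let $T$ be a complete metric theory with monster model $\U$, and let $M$ range over small elementary submodels. A \emph{predicate} is a $[0,1]$-valued definable predicate without parameters, in at most countably many variables. We write $\dist$ for the metric, extended to finite tuples by the maximum and to countable tuples by a weighted sum, and we put $r\dm s=\max(r-s,0)$. If $A\subseteq\U^x$ and $z$ is a tuple of copies of $x$, then $A^z$ is the set of corresponding tuples of elements of $A$.

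For closed $A\subseteq M^x$, the pair $(M,A)$ is $M$ with a predicate for the distance to $A$. Quantification over $A$ is then definable, and elementary extensions are again pairs \cite[Section 9]{mtfms}. The notation $(M',A')$ always stands for an arbitrary $(|M|+\aleph_0)^+$-saturated elementary extension of $(M,A)$.

\subsection{NIP}

The theory $T$ is \emph{NIP} if there are no formula $\phi(x;y)$, reals $r<s$, tuple $b$ and indiscernible sequence $(a_i)_{i<\omega}$ such that $\phi(a_i;b)$ is at most $r$ for even $i$ and at least $s$ for odd $i$. We use the standard finite form of this definition \cite{randomVC}.

\begin{lem}\label{lem_vc}
Suppose $T$ is NIP. For each predicate $\phi(x;y)$ and $r<s$, the class $\{\phi(\cdot\,;b):b\in\U^y\}$ does not $(r,s)$-shatter any sufficiently long tuple.
\end{lem}

\begin{proof}
Otherwise, Ramsey's theorem and compactness give an indiscernible sequence whose finite subsequences are all $(r,s)$-shattered. By compactness, some $\phi(x;b)$ alternates along it between values $\leq r$ and $\geq s$. A formula uniformly within $(s-r)/3$ of $\phi$ then contradicts NIP.
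\end{proof}

\subsection{Separation}

For a nonempty finite set $\Delta$ of predicates $\xi(x;w)$, put
$$\rho_\Delta(x,x';w)=\max_{\xi\in\Delta}|\xi(x;w)-\xi(x';w)|.$$
We say that a function \emph{separates $P$ from $N$} if it equals $0$ on $P$ and $1$ on $N$.

\begin{lem}\label{lem_sep}
Suppose $T$ is NIP. Let $\Delta$ be as above, with $w$ a finite tuple of copies of a tuple $v$, and let $\gamma,\delta>0$. There is a predicate $\chi(x;z)$, with $z$ a finite tuple of copies of $v$, with the following property. Let $A\subseteq\U^v$ have $\diam A>\delta$, let $P,N\subseteq\U^x$, and let $\nu$ be a measure on $A^w$ such that
$$\int\rho_\Delta(p,q;w)\,d\nu(w)\geq\gamma\qquad\text{for all }p\in P,\ q\in N.$$
Then $\chi(x;d)$ separates $P$ from $N$ for some $d\in A^z$.
\end{lem}

\begin{proof}
For $p\in P$ and $q\in N$, the function $\rho_\Delta(p,q;\cdot)$ is at least $\gamma/2$ on a set of $\nu$-measure at least $\gamma/2$. Apply Lemmas \ref{lem_vc} and \ref{lem_net} to these functions, with $(r,s)=(\gamma/4,\gamma/2)$. We get $m$, depending only on $\Delta$ and $\gamma$, and $c_1,\dots,c_m\in A^w$ such that the map
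$$f(x;\bar c)=\big(\xi(x;c_j)\big)_{\xi\in\Delta,\,j\in[m]}\in[0,1]^{\Delta\times[m]}$$
satisfies $\|f(p;\bar c)-f(q;\bar c)\|_\infty>\gamma/4$ for all $p\in P$ and $q\in N$.

Fix a subdivision of this cube into finitely many closed boxes of side at most $\gamma/8$. For each ordered pair of disjoint unions of boxes, fix a continuous $[0,1]$-valued function separating the first from the second. List these functions as $u_1,\dots,u_\ell$. The boxes meeting $f(P;\bar c)$ are disjoint from those meeting $f(N;\bar c)$, so some $u_i(f(x;\bar c))$ separates $P$ from $N$.

The usual coding trick lets the parameters select $i$. Put
$$\chi(x;\bar w,\bar v,\bar v')=\max_{j\in[\ell]}\ \min\big(1,\dist(v_j,v_j')/\delta\big)\cdot u_j(f(x;\bar w)).$$
Take $\bar w=\bar c$, take $v_i,v_i'\in A$ at distance greater than $\delta$, and take $v_j=v_j'\in A$ for $j\neq i$.
\end{proof}

\section{Honest Definitions in NIP Theories}\label{sec_HD}

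\begin{defn}\label{defn_HD}
A predicate $\psi(x;z)$, with $z$ an at most countable tuple of copies of $x$, is a \emph{$\delta$-uniform honest definition} for $\phi(x;y)$ if the following holds. For all $M$, all closed $A\subseteq M^x$ with $\diam A>\delta$, and all $b\in M^y$, there is $d\in A'^z$ such that $\psi(x;d)=\phi(x;b)$ on $A$ and $\psi(x;d)\geq\phi(x;b)$ on $A'$.
\end{defn}

We begin with one pair of thresholds. The set $N$ below may be infinite, and this is what will make the definition honest.

\begin{prop}\label{prop_HD}
Suppose $T$ is NIP. Let $\phi(x;y)$ be a predicate, $0\leq r<s\leq1$, and $\delta>0$. There is a predicate $\chi(x;z)$ with the following property. If $A\subseteq\U^x$ has $\diam A>\delta$, $b\in\U^y$, and $P$ is a finite subset of $\{a\in A:\phi(a;b)\leq r\}$, then some $\chi(x;d)$ with $d\in A^z$ separates $P$ from $N=\{a\in A:\phi(a;b)\geq s\}$.
\end{prop}

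\begin{proof}
Let $\kappa=(s-r)/3$. By Lemma \ref{lem_vc}, choose $n\geq2$ such that the instances of $\phi$ do not $(r+\kappa,s-\kappa)$-shatter any $n$-tuple. For $S\subseteq[n]$, let
$$\tau_S(x_1,\dots,x_n)=\inf_y\max\Big(\max_{i\in S}\big(s\dm\phi(x_i;y)\big),\ \max_{i\notin S}\big(\phi(x_i;y)\dm r\big)\Big),$$
where an empty maximum is $0$. By the choice of $n$, we have $\max_S\tau_S\geq\kappa$ everywhere. Let $\Delta$ consist of the predicates $\xi(x;w)$ obtained from some $\tau_S$ by calling one argument $x$ and the other $n-1$, in order, $w$. Put $\gamma=\kappa2^{-n}/(n+1)$, and take $\chi$ from Lemma \ref{lem_sep}.

Now fix $A$, $b$ and $P$. We may assume that $P$ and $N$ are nonempty, as otherwise any measure satisfies the hypothesis of Lemma \ref{lem_sep}. For a measure $\nu$ on $A^w$ and $p\in P$, let
$$h_\nu(p)=\inf_{q\in N}\int\rho_\Delta(p,q;w)\,d\nu(w).$$
We need $\nu$ with $h_\nu\geq\gamma$ on $P$. Since $h_\nu(p)$ is concave in $\nu$, Fact \ref{fact_minimax} shows that it suffices to find, for each measure $\mu$ on $P$, some $\nu$ with $\int h_\nu\,d\mu>\gamma$.

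Given $\mu$, choose $S$ with $\int\tau_S\,d\mu^n\geq\kappa2^{-n}$. Let $X_i=N$ for $i\in S$ and $X_i=P$ for $i\notin S$. For $0\leq j\leq n$, put
$$F_j=\sup_{c\in X_1\times\dots\times X_j}\int\tau_S(c,x_{j+1},\dots,x_n)\,d\mu^{n-j}.$$
Then $F_0\geq(n+1)\gamma$, whereas $F_n=0$, as witnessed by $y=b$. So $F_{j-1}>F_j+\gamma$ for some $j\in[n]$. Choose $c\in X_1\times\dots\times X_{j-1}$ such that the function
$$g(x)=\int\tau_S(c,x,x_{j+1},\dots,x_n)\,d\mu^{n-j}$$
has $\int g\,d\mu>F_j+\gamma$. By definition, $g\leq F_j$ on $X_j$. As $\mu$ is supported on $P$, this forces $X_j=N$. Let $\nu$ be the distribution of $(c,x_{j+1},\dots,x_n)$ under $\mu^{n-j}$. Then
$$h_\nu(p)\geq\inf_{q\in N}\big(g(p)-g(q)\big)\geq g(p)-F_j$$
for all $p\in P$, and so $\int h_\nu\,d\mu>\gamma$.
\end{proof}

\begin{thm}\label{thm_HD}
If $T$ is NIP, every predicate $\phi(x;y)$ has a $\delta$-uniform honest definition for every $\delta>0$.
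\end{thm}

\begin{proof}
Fix $m\geq1$ and put $h=2^{-m-1}$. For $1\leq k\leq1/h$, take $\chi_{m,k}$ from Proposition \ref{prop_HD} with $(r,s)=((k-1)h,kh)$, and let $\psi_m=\min(1,\,h+h\sum_k\chi_{m,k})$. Give all the $\chi_{m,k}$ disjoint parameter variables, and let $z$ collect them.

Consider $M,A,b$ as in Definition \ref{defn_HD} and a finite $A_0\subseteq A$. The proposition gives $d\in A^z$ such that, for all $m,k$ and with $t=\phi(a;b)$, the value $\chi_{m,k}(a;d)$ is $1$ if $a\in A$ and $kh\leq t$, and is $0$ if $a\in A_0$ and $(k-1)h\geq t$. The sum over $k$ is therefore at least $\lfloor t/h\rfloor$ on $A$ and at most $\lceil t/h\rceil$ on $A_0$. Hence
\begin{equation}\label{eq_approx}
\psi_m(x;d)\geq\phi(x;b)\text{ on }A,\qquad\psi_m(x;d)\leq\phi(x;b)+2^{-m}\text{ on }A_0.
\end{equation}

To obtain a uniform limit, we use a variant of the forced limit of \cite{local_stab}. Set $\psi_0'=1$ and
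$$\psi_m'=\max\big(\psi_{m-1}'-2^{1-m},\ \min(\psi_{m-1}',\psi_m)\big).$$
By induction, \eqref{eq_approx} also holds for $\psi_m'$. Since $|\psi_m'-\psi_{m-1}'|\leq2^{1-m}$, the limit $\psi=\lim\psi_m'$ is a predicate, and it depends only on $\phi$ and $\delta$. We have $\psi(x;d)\geq\phi(x;b)$ on $A$, with equality on $A_0$. Thus the conditions
$$z\in A^z,\qquad\sup_{x\in A}\big(\phi(x;b)\dm\psi(x;z)\big)=0,\qquad\psi(a;z)=\phi(a;b)\quad(a\in A)$$
are finitely satisfiable in $(M,A)$. Any realization in $(M',A')$ is as required.
\end{proof}

\section{Characterizations of Distality}\label{sec_distal}

\begin{defn}\label{defn_distal}
The theory $T$ is \emph{distal} if the following holds for every indiscernible sequence $I+e+J$ with $I$ and $J$ dense and without endpoints: whenever $I+J$ is indiscernible over a tuple $a$, so is $I+e+J$.
\end{defn}

\begin{thm}\label{thm_distal}
For an NIP metric theory $T$, these conditions are equivalent:
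\begin{enumerate}
\item $T$ is distal.
\item All global invariant types are distal.
\item All formulas admit strong honest definitions.
\item All formulas admit $\varepsilon$-distal cell decompositions for all $\varepsilon>0$.
\end{enumerate}
When they hold, (3) and (4) hold for all predicates.
\end{thm}

The three subsections define the terms in (2), (3) and (4), and prove $(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)$. The new argument is $(1)\Rightarrow(3)$. The other implications use standard arguments, as in \cite{anderson,cs2,nip_guide}, and we give them in full.

\subsection{Distal Types}

Let $p$ be a global $A$-invariant type and $A\subseteq C$. We write $I\vDash p^{(\omega)}|_C$ when each term of the $\omega$-sequence $I$ realizes $p$ over $C$ and the earlier terms. Such a Morley sequence, of any length, is indiscernible over $C$.

\begin{defn}
A global invariant type $p$ is \emph{distal} if, for every small $A$ over which it is invariant, every tuple $a$, and every $I\vDash p^{(\omega)}|_{Aa}$, the types $p|_{AI}$ and $\tp(a/AI)$ are weakly orthogonal. Equivalently, every realization of $p|_{AI}$ realizes $p|_{AIa}$.
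\end{defn}

\begin{lem}
If all global invariant types are distal, then $T$ is distal.
\end{lem}

\begin{proof}
Let $I+e+J$ and $a$ be as in Definition \ref{defn_distal}, and fix finite increasing tuples $u$ from $I$ and $v$ from $J$. Choose an increasing $\omega$-sequence $I_0$ in $I$ containing $u$, and a decreasing sequence $C=(c_n)_{n<\omega}$ in $J$ containing $v$. Let $p$ be the limit of the types $\tp(c_n/\U)$ along a nonprincipal ultrafilter. It is $C$-invariant.

Relative to its predecessors in $I_0+e$ and to any finite part of $C$, each term of $I_0+e$ lies in the same cut as almost all $c_n$. So the two indiscernibility hypotheses give $I_0\vDash p^{(\omega)}|_{Ca}$ and $e\vDash p|_{CI_0}$. As $p$ is distal, $e\vDash p|_{CI_0a}$. Therefore $\tp(u,e,v/a)$ is the limit of the types $\tp(u,c_n,v/a)$. For large $n$, these equal the common type over $a$ of the increasing tuples of that length in $I+J$.
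\end{proof}

\subsection{Strong Honest Definitions}

\begin{defn}\label{defn_SHD}
A predicate $\theta(x;z)$, with $z$ an at most countable tuple of copies of $y$, is a \emph{$\delta$-uniform strong honest definition} for $\phi(x;y)$ if the following holds. For all $M$, all closed $A\subseteq M^y$ with $\diam A>\delta$, and all $a\in M^x$, there is $d\in A'^z$ such that
\begin{itemize}
\item $\theta(a;d)=0$, and
\item $|\phi(a';b)-\phi(a;b)|\leq\theta(a';d)$ for all $a'\in M'^x$ and $b\in A$.
\end{itemize}
We say that $\phi$ \emph{admits strong honest definitions} if it has a $\delta$-uniform one for every $\delta>0$.
\end{defn}

\begin{ex}\label{ex_scale}
One cannot replace $\diam A>\delta$ by $|A|\geq2$. Let $M$ be the metric space $[0,1]$. As $M$ is compact, all indiscernible sequences are constant, so its theory is NIP and distal. Suppose that one predicate $\theta$ served $\phi(x;y)=|x-y|$ over all the sets $A=\{0,t\}$ with $t>0$. Here $A'=A$. Taking $a=0$ gives $d_t\in A^z$ with $\theta(1;d_t)=1$, and taking $a=1$ gives $d_t'\in A^z$ with $\theta(1;d_t')=0$. As $t\to0$, both $d_t$ and $d_t'$ tend to the zero tuple, contradicting the continuity of $\theta$. Likewise, a single honest definition would give $\psi(0;d_t)=1$ for $b=1$ and $\psi(0;d_t')=0$ for $b=0$.
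\end{ex}

The following lemma is the only place where we use the hypothesis that $T$ is distal. For a tuple $(b_0,\dots,b_n)$, write $b_{\neq i}$ for the tuple with $b_i$ omitted.

\begin{lem}\label{lem_omit}
Suppose $T$ is distal. Let $\phi(x;y)$ be a predicate and $\varepsilon>0$. There are $n\geq1$, $\eta>0$ and a nonempty finite set $\Delta$ of predicates $\xi(x;y_1,\dots,y_n)$ such that, for all $a\in\U^x$ and $b_0,\dots,b_n\in\U^y$, some $i\leq n$ satisfies
$$|\phi(a';b_i)-\phi(a;b_i)|\geq\varepsilon\ \Longrightarrow\ \rho_\Delta(a,a';b_{\neq i})\geq\eta\qquad\text{for all }a'\in\U^x.$$
\end{lem}

\begin{proof}
Suppose not. Then for all $n,\eta,\Delta$ there are $a$ and $(a_i,b_i)_{i\leq n}$ such that, for every $i$, we have $|\phi(a_i;b_i)-\phi(a;b_i)|\geq\varepsilon$ and $\rho_\Delta(a,a_i;b_{\neq i})<\eta$. By compactness, there are $a$ and $(a_i,b_i)_{i\in\mathbb Q}$ such that for every $i$,
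$$|\phi(a_i;b_i)-\phi(a;b_i)|\geq\varepsilon\qquad\text{and}\qquad\tp(a_i/b_{\neq i})=\tp(a/b_{\neq i}).$$
These conditions belong to the EM-type of $(a_i,b_i)_{i\in\mathbb Q}$ over $a$. By Ramsey's theorem and compactness, we may therefore take this sequence to be indiscernible over $a$.

Now $b_{\neq0}$ is indiscernible over $a$, and hence over $a_0$. By distality, $(b_i)_{i\in\mathbb Q}$ is indiscernible over $a_0$. So
$$\phi(a_0;b_0)=\phi(a_0;b_1)=\phi(a;b_1)=\phi(a;b_0),$$
a contradiction.
\end{proof}

\begin{prop}\label{prop_SHD}
Suppose $T$ is NIP and distal. Let $\phi(x;y)$ be a predicate and $\varepsilon,\delta>0$. There is a predicate $\chi(x;z)$ such that, for every $a\in\U^x$ and every finite $B\subseteq\U^y$ with $\diam B>\delta$, some $\chi(x;d)$ with $d\in B^z$ separates $\{a\}$ from
$$N=\{a'\in\U^x:|\phi(a';b)-\phi(a;b)|\geq\varepsilon\text{ for some }b\in B\}.$$
\end{prop}

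\begin{proof}
Take $n,\eta,\Delta$ from Lemma \ref{lem_omit}, and take $\chi$ from Lemma \ref{lem_sep} with $\gamma=\eta/(n+2)$. Fix $a$ and $B$. Say that $c\in B^n$ \emph{decides} $b\in B$ if $\rho_\Delta(a,a';c)\geq\eta$ for all $a'$ with $|\phi(a';b)-\phi(a;b)|\geq\varepsilon$.

Let $\mu$ be any measure on $B$, and draw $b_0,\dots,b_n$ independently from $\mu$. The $n+1$ events ``$b_{\neq i}$ decides $b_i$'' have equal probability, and by Lemma \ref{lem_omit} at least one always occurs. So each has probability at least $1/(n+1)$. By averaging, some $c\in B^n$ decides a set of $\mu$-measure at least $1/(n+1)$.

Apply Fact \ref{fact_minimax} to the indicator functions of the sets $\{b:c\text{ decides }b\}$. It gives a measure $\nu$ on $B^n$ such that $\nu\{c:c\text{ decides }b\}>1/(n+2)$ for every $b\in B$. Hence $\int\rho_\Delta(a,a';w)\,d\nu(w)\geq\gamma$ for every $a'\in N$, and Lemma \ref{lem_sep} applies.
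\end{proof}

\begin{thm}
If $T$ is NIP and distal, then every predicate $\phi(x;y)$ admits strong honest definitions.
\end{thm}

\begin{proof}
Fix $\delta>0$. For $m\geq1$, take $\chi_m(x;z_m)$ from Proposition \ref{prop_SHD} with $\varepsilon=2^{-m}$, using disjoint tuples $z_m$, and let
$$\theta(x;z)=\sum_{m\geq1}2^{-m}\chi_m(x;z_m).$$
Let $M,A,a$ be as in Definition \ref{defn_SHD}. Any finite subset of $A$ lies in a finite $B\subseteq A$ with $\diam B>\delta$. Let $d=(d_m)_m\in B^z$ consist of the parameters that the proposition gives for $a$ and $B$. Then $\theta(a;d)=0$. If $b\in B$ and $t=|\phi(a';b)-\phi(a;b)|$, then $\chi_m(a';d_m)=1$ whenever $2^{-m}\leq t$, so
$$\theta(a';d)\geq\sum_{m\geq1,\ 2^{-m}\leq t}2^{-m}\geq t.$$
Thus the conditions
$$z\in A^z,\qquad\theta(a;z)=0,\qquad\sup_x\big(|\phi(x;b)-\phi(a;b)|\dm\theta(x;z)\big)=0\quad(b\in A)$$
are finitely satisfiable in $(M,A)$. Any realization in $(M',A')$ is as required.
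\end{proof}

\subsection{Distal Cell Decompositions}

\begin{defn}\label{defn_DCD}
Let $\Psi$ be a finite set of predicates $\psi(x;y_1,\dots,y_k)$, where $k\geq1$. A \emph{cell} over $B\subseteq\U^y$ is a set $\{a\in\U^x:\psi(a;d)>0\}$ with $\psi\in\Psi$ and $d\in B^k$. The cell is \emph{$\varepsilon$-homogeneous} for $\phi(x;y)$ if $|\phi(a;b)-\phi(a';b)|\leq\varepsilon$ for all $a,a'$ in it and all $b\in B$. We say that $\Psi$ gives an \emph{$\varepsilon$-distal cell decomposition} for $\phi$ if, for every finite $B$ with $|B|\geq2$, the $\varepsilon$-homogeneous cells over $B$ cover $\U^x$.
\end{defn}

As observed in \cite{anderson}, the choice of cells is then automatically definable. The cell of $\psi(x;d)$ is $\varepsilon$-homogeneous exactly when
$$\sup_{x,x'}\min\big(\psi(x;d),\ \psi(x';d),\ |\phi(x;b)-\phi(x';b)|\dm\varepsilon\big)=0\qquad\text{for all }b\in B.$$
So we need not distinguish between the defined and weakly defined decompositions of that paper.

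\begin{lem}
A predicate $\phi(x;y)$ that admits strong honest definitions admits an $\varepsilon$-distal cell decomposition for every $\varepsilon>0$.
\end{lem}

\begin{proof}
We may assume $\varepsilon\leq1$. Choose $\delta>0$ such that $\dist(b,b')\leq\delta$ implies $|\phi(x;b)-\phi(x;b')|\leq\varepsilon/4$ for all $x$. Let $\theta$ be a $\delta$-uniform strong honest definition, and let $\theta_0(x;y_1,\dots,y_k)$ be a formula uniformly within $\varepsilon/6$ of $\theta$. Let $\Psi$ consist of
$$\psi=\tfrac\varepsilon3\dm\theta_0\qquad\text{and}\qquad\psi_j=\tfrac\varepsilon4\dm\big|\phi(x;y_1)-\tfrac{j\varepsilon}4\big|\quad\text{for integers }0\leq j\leq4/\varepsilon.$$

Fix a finite $B$ with $|B|\geq2$ and a point $a$. Suppose first that $\diam B>\delta$. Apply Definition \ref{defn_SHD} in a model containing $a$ and $B$. A finite set does not grow in elementary extensions, so the resulting $d$ lies in $B^z$, and by elementarity the inequalities hold for all $a'\in\U^x$. The cell of $\psi(x;d)$ contains $a$, and $\theta(x;d)<\varepsilon/2$ on it. So it is $\varepsilon$-homogeneous.

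If $\diam B\leq\delta$, take any $d\in B^k$. The cells of the $\psi_j(x;d)$ cover $\U^x$. On each of them $\phi(x;d_1)$ varies by at most $\varepsilon/2$, so each is $\varepsilon$-homogeneous by the choice of $\delta$.
\end{proof}

The last implication completes the proof of Theorem \ref{thm_distal}.

\begin{lem}
If all formulas admit $\varepsilon$-distal cell decompositions for all $\varepsilon>0$, then all global invariant types are distal.
\end{lem}

\begin{proof}
Let $p$ be $A$-invariant, $I\vDash p^{(\omega)}|_{Aa}$ and $e\vDash p|_{AI}$. Choose $J\vDash p^{(\omega)}|_{AIea}$. Then $I+e+J$ is indiscernible over $A$, and $I+J$ is indiscernible over $Aa$. Let $\phi$ be a formula, $c$ a finite tuple from $AI$, and $r$ the value that $p$ assigns to $\phi(a;\cdot\,,c)$. We must show that $\phi(a;e,c)=r$.

Discard a finite initial segment of $I$ containing the terms used in $c$. Append $c$ to every remaining term of $I+e+J$, and keep only the coordinates that occur in $\phi$. This gives an indiscernible sequence $I^*+e^*+J^*$ with $I^*$ and $J^*$ infinite, such that $I^*+J^*$ is indiscernible over $a$ and $\phi(a;\cdot)=r$ on $I^*+J^*$. If the sequence is constant we are done, so assume that its terms are distinct.

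Fix $\varepsilon>0$, and take $\Psi$ and $k$ for $\phi$ as in Definition \ref{defn_DCD}. Let $B$ consist of $k+1$ terms of $J^*$. Choose $\psi\in\Psi$ and $d\in B^k$ whose cell is $\varepsilon$-homogeneous and contains $a$. Some $b\in B$ does not occur in $d$. Since $\phi(a;b)=r$,
\begin{equation}\label{eq_cell}
\sup_x\min\big(\psi(x;d),\ |\phi(x;b)-r|\dm\varepsilon\big)=0.
\end{equation}
Take an order-preserving injection of $B$ into $I^*+e^*+J^*$ that sends $b$ to $e^*$, and let $d'$ be the image of $d$. By indiscernibility, \eqref{eq_cell} holds with $(d',e^*)$ in place of $(d,b)$. Since $d'$ lies in $I^*+J^*$, we also have $\psi(a;d')=\psi(a;d)>0$. Hence $|\phi(a;e^*)-r|\leq\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
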